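\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{booktabs,enumitem,microtype}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A (finite families are incomplete)}
\newtheorem*{thmB}{Theorem B (exact counts in the two smallest systems)}
\newtheorem*{thmC}{Theorem C (logarithmic copy bound)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
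\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Bisep}{\mathrm{Bisep}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\cD}{\mathcal D}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\title{Limits of Entanglement Detection\\by Finitely Many Multi-Copy Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A multi-copy entanglement witness is an observable on several copies of a quantum state whose mean is nonnegative whenever the state is separable. Its mean is a polynomial in the density matrix, and every real polynomial is the mean of some multi-copy observable. A family of witnesses is complete if each entangled state makes one of the means negative. Chen and \DJ okovi\'c conjectured in 2013 that the separable states of every finite-dimensional system form a basic closed semialgebraic set. Equivalently, a finite complete family always exists.

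We disprove the conjecture in every case in which it was open. In each bipartite or multipartite system other than $2\otimes2$ and $2\otimes3$, every finite family misses an open set of entangled states, even if the witnesses are arbitrary real-analytic functions. The same holds for genuine multipartite entanglement and for Schmidt number. In the two exceptional systems, the smallest complete families have exactly one and three members, and they need exactly four and six copies. In particular, a single universal witness exists only for two qubits, which answers a question of Augusiak, Demianowicz and Horodecki.

We also find the cost of approximate detection. For a fixed non-exceptional system and a fixed number of witnesses, observables on $\Theta(\log(1/\varepsilon))$ copies are necessary and sufficient to detect every state at distance at least $\varepsilon$ from the separable set.
\end{abstract}

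\section{Introduction}\label{sec:intro}

Is there a finite list of observables, each acting on finitely many copies of an unknown state, that witnesses all entanglement? We prove that such a list exists only in the two smallest quantum systems.

Let $\rho$ be a density matrix on $\bbC^{d_1}\otimes\cdots\otimes\bbC^{d_p}$. It is \emph{separable} if it is a mixture of product states, and \emph{entangled} otherwise. A \emph{$k$-copy witness}~\cite{Hor03} is a function
\[
 f(\rho)=\Tr\bigl(W\rho^{\otimes k}\bigr),\qquad W=W^\dagger,
\]
that is nonnegative on all separable states. It \emph{detects} $\rho$ if $f(\rho)<0$. A family of witnesses is \emph{complete} if every entangled state is detected by some member.

For $k=1$ no finite family is complete, since the separable states do not form a polytope~\cite{IT06} and finitely many hyperplanes cannot follow their curved boundary. Additional copies remove this difficulty, because the $k$-copy means are exactly the polynomials of degree at most $k$. For two qubits, the single four-copy witness
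\[
 f(\rho)=\det\rho^{\Gamma}
\]
is complete, where $\Gamma$ is partial transposition~\cite{ADH08}. For a qubit and a qutrit, the elementary symmetric functions of the eigenvalues of $\rho^\Gamma$ form a complete family.

These examples led to two problems. Augusiak, Demianowicz and Horodecki~\cite{ADH08} asked whether one collective observable can detect all entanglement of a $d\otimes d$ system. Chen and \DJ okovi\'c~\cite[Section~II]{CD13} conjectured that in every system the set of separable states is \emph{basic closed semialgebraic}, that is,
\begin{equation}\label{eq:basic}
 \Sep=\{\rho=\rho^\dagger:\ \Tr\rho=1,\ f_1(\rho)\ge0,\ \ldots,\ f_N(\rho)\ge0\}
\end{equation}
for some polynomials $f_1,\ldots,f_N$. This is equivalent to the existence of a finite complete family. They proposed it as a route to an analytic solution of the separability problem in $2\otimes4$, $3\otimes3$ and $2\otimes2\otimes2$.

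General real algebraic geometry shows that $\Sep$ is a finite \emph{union} of sets of the form~\eqref{eq:basic}. Can the union be avoided? If it can, how many witnesses and copies are needed? If it cannot, how close to complete can a finite family be? We settle all three questions. The main tool is adapted from Kong's work on finite-sample dependence measures~\cite{Kong26}: a nonnegative polynomial cannot vanish to odd order on a patch that can be perturbed in both directions, and this restriction spreads from the patch to the whole variety.

\subsection{Main results}

All local dimensions are at least two, and we do not distinguish systems that differ in the order of the parties. Besides $\Sep$, we consider the set $\Bisep$ of biseparable states, whose complement consists of the genuinely multipartite entangled states, and the set $\SN_r$ of bipartite states of Schmidt number at most $r$. Witnesses for these sets are defined in the same way. An \emph{analytic witness} may be any function that is nonnegative on the set in question and real analytic on a neighborhood of the state space.

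\begin{thmA}
Let $S$ be one of the following sets:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\Sep$, in any system other than $2\otimes2$ and $2\otimes3$;
\item $\Bisep$, in any system with at least three parties;
\item $\SN_r$, in any system $m\otimes n$ with $2\le r<\min\{m,n\}$.
\end{enumerate}
For every finite family of analytic witnesses for $S$, there is a nonempty open set of full-rank states outside $S$ that no member detects. In case (i), these states can be taken to have positive partial transposes. In particular, $S$ is not basic closed semialgebraic.
\end{thmA}

Two systems remain, and in both we determine the optimal families' size and number of copies.

\begin{thmB}
The minimum size of a complete family of analytic witnesses for $\Sep$ is one in $2\otimes2$ and three in $2\otimes3$. These minima are attained by witnesses on at most four and six copies, respectively. No finite complete family uses fewer copies.
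\end{thmB}

Call a family \emph{$\varepsilon$-complete} if it detects every state at trace-norm distance at least $\varepsilon$ from $S$.

\begin{thmC}
For each set $S$ in Theorem~A there are constants $c,C>0$ such that the following holds for $0<\varepsilon\le1/2$. If witnesses on $k_1,\ldots,k_N$ copies form an $\varepsilon$-complete family, with $N\ge1$, then
\[
 k_1^2+\cdots+k_N^2\ \ge\ c\log^2(1/\varepsilon).
\]
Conversely, there is a single $\varepsilon$-complete witness on at most $C\log(1/\varepsilon)$ copies, and it can be chosen invariant under local unitaries.
\end{thmC}

The table collects the results. The last column counts the copies on which one observable acts, not the repetitions needed to estimate its mean. In the last two rows it refers to a fixed number of witnesses.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Set & Smallest complete family & Copies\\
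\midrule
$\Sep$ in $2\otimes2$ & $1$ & $4$\\
$\Sep$ in $2\otimes3$ & $3$ & $6$\\
$\Sep$ in every other system & infinite & $\Theta(\log(1/\varepsilon))$ at accuracy $\varepsilon$\\
$\Bisep$ and $\SN_r$ & infinite & $\Theta(\log(1/\varepsilon))$ at accuracy $\varepsilon$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Consequences for separability criteria.}
The Chen--\DJ okovi\'c conjecture and its local-unitary invariant strengthening hold only in $2\otimes2$ and $2\otimes3$. The question of Augusiak, Demianowicz and Horodecki has a negative answer for every $d\ge3$. Theorem~A also covers matrix inequalities. Hence any finite combination of positive-map, realignment, moment and tensor-power criteria misses a set of positive volume (Section~\ref{sec:consequences}).

\subsection{Related work}

\paragraph{Finite descriptions of the separable set.}
Positivity of the partial transpose characterizes separability in $2\otimes2$ and $2\otimes3$~\cite{Peres96,HHH96}. Skowronek~\cite{Sko16} proved that finitely many positive maps do not suffice in $3\otimes3$, even with free local filters. Aubrun and Szarek~\cite{AS17} bounded the number of positive maps needed for robust detection in high dimension. Fawzi~\cite{Faw21} proved that bipartite $\Sep$ has no finite semidefinite representation beyond the two smallest systems; see~\cite{GHR26} for recent work on extension complexity. These results concern linear matrix inequalities and their projections. They do not exclude~\eqref{eq:basic}, where the degrees are unrestricted and the individual sets $\{f_i\ge0\}$ need not be convex. Our theorem does not allow auxiliary variables, so it complements Fawzi's.

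\paragraph{Complete families of nonlinear witnesses.}
Polynomial forms of the partial-transpose test are developed in~\cite{ADH08,Neven21}. The closest recent work is by Fraser, Blakaj, Rubboli, Huber and Fanizza~\cite{FBRHF26}. They construct a countable complete family of local-unitary invariant witnesses in every bipartite system. In their concluding discussion they also infer, from the semialgebraicity of $\Sep$, that a finite complete family exists in each fixed dimension. Semialgebraicity only gives finitely many polynomials whose joint sign pattern decides separability, and these polynomials may be negative on separable states. Theorem~A shows that they cannot in general be replaced by witnesses. The countable construction in~\cite{FBRHF26} is unaffected.

\paragraph{Finite-sample rigidity.}
Kong~\cite{Kong26} studies dependence measures that satisfy the data processing inequality and have an unbiased finite-sample estimator. Such a measure is a nonnegative polynomial that vanishes on an open patch of rank-deficient distributions. Each point of the patch is a two-sided local minimum, and this forces second-order vanishing along the entire determinantal variety. We apply that argument to a curve that runs partly through the interior of a section of $S$ and partly along its boundary. The lower bounds in Theorem~B follow two further steps of~\cite{Kong26}: vanishing on all inputs with an unused level, and a degree bound from vanishing on singular matrices.

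\paragraph{Non-basic sets and sign representation.}
It is classical that a semialgebraic set is not basic if a boundary hypersurface continues through its interior. The model example is due to \L ojasiewicz; see~\cite{AR94}. Sinn~\cite{Sinn13} used this criterion, with secant varieties, for convex hulls of trigonometric curves. The body of quantum correlations in the smallest Bell scenario is another non-basic set~\cite{LMSWZ23}. Our contribution is to locate this configuration in each set of Theorem~A and to measure its effect sharply. The sections we use lie in familiar families: symmetric states~\cite{Tura12,BBG17}, GHZ-diagonal states~\cite{Guh11,HK17}, and X-shaped states~\cite{GS10,HHBE12}.

The upper bound in Theorem~C uses Newman's rational approximation~\cite{New64} in the manner of Beigel, Reingold and Spielman~\cite{BRS95}. The lower bound is related to Sherstov's logarithmic bound for one polynomial sign-representing an intersection of two majorities~\cite{She13}. We need a bound for several polynomials at once, and obtain it from the Passare--Rullg\aa rd inequality for amoebas~\cite{PR04}.

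\paragraph{Organization.}
Section~\ref{sec:setup} fixes notation. Section~\ref{sec:parity} proves the obstruction, and Section~\ref{sec:curves} applies it to obtain Theorem~A. Sections~\ref{sec:small} and~\ref{sec:approx} prove Theorems~B and~C. Section~\ref{sec:consequences} gives the consequences for separability criteria.

\section{Set up}\label{sec:setup}

Let $\mathcal H=\bbC^{d_1}\otimes\cdots\otimes\bbC^{d_p}$, with $p\ge2$, have dimension $D$. Write $\Herm$ for the Hermitian operators on $\mathcal H$, $\Herm_1$ for those of trace one, and $\cD\subset\Herm_1$ for the states. For a vector $\psi$, not necessarily normalized, put $[\psi]=\ket\psi\bra\psi$. Distances are in trace norm.

Let $\mathcal Z\subseteq\mathcal H$ be the set of product vectors, the set of vectors that are product across some bipartition of the parties, or the set of bipartite vectors of Schmidt rank at most $r$. Define
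\[
 K=\Bigl\{\sum_{i}[\psi_i]:\ \psi_i\in\mathcal Z\Bigr\},
 \qquad S=K\cap\Herm_1,
\]
where the sums are finite. The three choices give $S=\Sep$, $\Bisep$ and $\SN_r$. By the theorems of Carath\'eodory and Tarski--Seidenberg, $S$ is compact and semialgebraic, and $K$ is a closed convex semialgebraic cone. Product projectors span $\Herm$, so $K$ has nonempty interior. We will use that if $X=\sum_i[\psi_i]$, then every $\psi_i$ lies in the range of $X$.

\begin{definition}[Witnesses]
An \emph{analytic witness} for $S$ is a real-analytic function $f$, defined on an open neighborhood of $\cD$ in $\Herm_1$, with $f\ge0$ on $S$. It is a \emph{$k$-copy witness}, where $k\ge1$, if $f(\rho)=\Tr(W\rho^{\otimes k})$ for a Hermitian $W$. A family is \emph{complete} if for each $\rho\in\cD\setminus S$ some member is negative at $\rho$.
\end{definition}

Since $\cD$ is compact and convex, we may assume that the members of a finite family share a convex open domain.

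\begin{proposition}[Polynomial characterization~\cite{Brun04}]\label{prop:poly}
A function on $\Herm_1$ has the form $\Tr(W\rho^{\otimes k})$ with $W$ Hermitian if and only if it is a real polynomial of degree at most $k$.
\end{proposition}
\begin{proof}
The entries of $\rho^{\otimes k}$ have degree $k$, which gives one direction. For the other, such a polynomial is a real combination of products $\prod_{i=1}^j\Tr(E_i\rho)$ with $E_i\in\Herm$ and $j\le k$. This product is the mean of $E_1\otimes\cdots\otimes E_j\otimes I^{\otimes(k-j)}$.
\end{proof}

\paragraph{Positivity as a system of inequalities.}
Let $e_j(X)$ be the $j$th elementary symmetric function of the eigenvalues of $X\in\Herm$. It is a polynomial of degree $j$, and $\det(tI+X)=\sum_je_j(X)t^{D-j}$. Therefore
\begin{equation}\label{eq:ej}
 X\succeq0\iff e_j(X)\ge0\ \text{for all }j,
 \qquad
 X\succ0\iff e_j(X)>0\ \text{for all }j.
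\end{equation}
It follows that $S$ is basic closed in $\Herm_1$ exactly when it has a finite complete family of multi-copy witnesses.

\section{Even-order vanishing along a re-entrant curve}\label{sec:parity}

Suppose that a curve follows the boundary of a convex set and then continues into the interior, as in Figure~\ref{fig:curves}. On the interior part, a witness is nonnegative on both sides of the curve, so its order of vanishing there is even. The generic order is the same on the boundary part. The witness therefore keeps its sign as the boundary is crossed.

\begin{definition}[Re-entrant curve]
A \emph{re-entrant curve} for $K$ consists of a polynomial map $\gamma:\bbR\to\Herm$ with $\gamma(0)\ne0$, a direction $V\in K$, and a number $\delta>0$ such that
\begin{align}
 &\gamma(s)\in K &&\text{for }|s|\le\delta;\tag{R1}\label{R1}\\
 &\gamma(s)-hV\notin K\ \text{for all }h>0 &&\text{for }-\delta\le s<0;\tag{R2}\label{R2}\\
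 &\gamma(s)-hV\in K\ \text{for some }h>0 &&\text{for }0<s\le\delta.\tag{R3}\label{R3}
\end{align}
\end{definition}

By convexity, the membership in~\eqref{R3} persists when $h>0$ is decreased.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.7]
\begin{scope}
\filldraw[fill=blue!10,draw=black!60]
 (-1,-1)--(0.5,0.125)
 --plot[domain=0.5:1,samples=25](\x,{\x*\x*\x})
 --(-0.5,-0.125)
 --plot[domain=-0.5:-1,samples=25](\x,{\x*\x*\x})--cycle;
\draw[very thick,red!70!black] plot[domain=0.5:1,samples=25](\x,{\x*\x*\x});
\draw[very thick,dashed,red!70!black] plot[domain=-0.5:0.5,samples=25](\x,{\x*\x*\x});
\fill (0.5,0.125) circle (0.03);
\node at (0,-1.3) {\small (a) $\conv\{(u,u^3):|u|\le1\}$};
\end{scope}
\begin{scope}[shift={(2.3,-1)}]
\fill[blue!10] (0,2)--plot[domain=-1:0,samples=30]({(1+\x)*(1+\x)},{\x*\x})--(2.56,0)--(2.56,2)--cycle;
\draw[black!60] (0,2)--(0,1) (1,0)--(2.56,0);
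\draw[very thick,red!70!black] plot[domain=-1:0,samples=30]({(1+\x)*(1+\x)},{\x*\x});
\draw[very thick,dashed,red!70!black] plot[domain=0:0.6,samples=30]({(1+\x)*(1+\x)},{\x*\x});
\fill (1,0) circle (0.03);
\node at (1.28,-0.3) {\small (b) $\sqrt x+\sqrt y\ge1$};
\end{scope}
\end{tikzpicture}
\caption{Re-entrant curves for (a) separable states of three qubits and (b) biseparable states and states of bounded Schmidt number. The solid arc lies on the boundary. Its dashed continuation lies inside.}
\label{fig:curves}
\end{figure}

\begin{theorem}[Local obstruction]\label{thm:local}
Let $(\gamma,V,\delta)$ be a re-entrant curve for $K$, and let $\Omega\subseteq\Herm_1$ be a connected open neighborhood of $\gamma(0)/\Tr\gamma(0)$. Suppose that $f_1,\ldots,f_N$ are real analytic on $\Omega$, nonnegative on $S\cap\Omega$, and that none is identically zero. Then all $f_i$ are strictly positive at some point of $\Omega\setminus S$.
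\end{theorem}

\begin{proof}
Put $F_i(X)=f_i(X/\Tr X)$ on the connected open cone over $\Omega$, and let $B$ be an open ball in this cone centered at $\gamma(0)$. The zero set of each $F_i$ is closed and nowhere dense, and $K$ is a cone with nonempty interior. Hence there is $T\in K$ with $\gamma(0)+T\in B$ and $F_i(\gamma(0)+T)\ne0$ for all $i$. Define
\[
 X(s,h,\eta)=\gamma(s)+hV+\eta T,
 \qquad G_i(s,h,\eta)=F_i(X(s,h,\eta)).
\]
The function $\eta\mapsto G_i(0,0,\eta)$ is analytic on a neighborhood of $[0,1]$ and nonzero at $1$. So the power series of $G_i$ at the origin is not zero. Extracting first the lowest power of $\eta$, and then the lowest power of $h$ in its coefficient, gives
\[
 G_i=\eta^{a_i}\Bigl(h^{b_i}\bigl(u_i(s)+h\,v_i(s,h)\bigr)+\eta\,w_i(s,h,\eta)\Bigr),
\]
where $a_i,b_i\ge0$, the series $u_i,v_i,w_i$ converge near the origin, and $u_i\not\equiv0$.

Fix $s_0\in(0,\delta]$ so small that these expansions are valid near $(\pm s_0,0,0)$ and $u_i(\pm s_0)\ne0$ for all $i$. Let $s=\pm s_0$. If $h\ne0$ is small enough, and $\eta>0$ is then small enough in terms of $h$, we have
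\begin{equation}\label{eq:sign}
 \operatorname{sign}G_i(s,h,\eta)=\operatorname{sign}\bigl(h^{b_i}u_i(s)\bigr)
 \qquad(1\le i\le N).
\end{equation}
We use this three times.

First take $h>0$. By~\eqref{R1}, the points $X(\pm s_0,h,\eta)$ lie in $K$. Thus $u_i(s_0)>0$ and $u_i(-s_0)>0$.

Next take $s=s_0$ and $h<0$. By~\eqref{R3}, the point $X(s_0,h,\eta)$ still lies in $K$ when $|h|$ is small. Thus every $b_i$ is even.

Finally take $s=-s_0$ and $h<0$. By~\eqref{R2}, $X(-s_0,h,0)\notin K$. Since $K$ is closed, also $X(-s_0,h,\eta)\notin K$ for small $\eta$. By~\eqref{eq:sign}, every $G_i$ is positive there. Dividing this operator by its trace gives the required point.
\end{proof}

\begin{remark}[Both hypotheses are needed]\label{rem:smooth}
Every closed set is the zero set of a nonnegative $C^\infty$ function $\varphi$, and then $-\varphi$ is a complete smooth witness. Also, $S$ is an intersection of countably many half-spaces. So analyticity cannot be weakened to smoothness, and finiteness cannot be weakened to countability.
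\end{remark}

\section{Re-entrant curves and the failure of finite families}\label{sec:curves}

\subsection{The systems \texorpdfstring{$3\otimes3$ and $2\otimes4$}{3x3 and 2x4}}

Let $(m,n)$ be $(3,3)$ or $(2,4)$, and let $K$ be the separable cone. Basis labels start at zero. In both cases $m+n-2=4$, so we may define
\[
 \xi_a=\sum_{i+j=a}\ket{ij}\quad(0\le a\le4),
 \qquad
 \mathcal L=\operatorname{span}\{\xi_0,\ldots,\xi_4\}.
\]
For $z\in\bbC$, the subspace $\mathcal L$ contains the product vector
\[
 \psi(z)=\sum_{a=0}^4z^a\xi_a=(1,z,\ldots,z^{m-1})\otimes(1,z,\ldots,z^{n-1}).
\]

\begin{lemma}[Product vectors in $\mathcal L$]\label{lem:hankel}
Every product vector in $\mathcal L$ is a multiple of $\xi_4$ or of some $\psi(z)$.
\end{lemma}
\begin{proof}
Let $0\ne x\otimes y\in\mathcal L$. Write $x^-$ and $x^+$ for $x$ with its last and its first coordinate deleted, respectively, and likewise for $y$. Since $x_iy_j$ depends only on $i+j$, we have $x^+\otimes y^-=x^-\otimes y^+$.

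If $x^-=0$, then $x^+\ne0$, so $y^-=0$ and $x\otimes y$ is a multiple of $\xi_4$. The case $y^-=0$ is symmetric. Otherwise, a nonzero coordinate of $y^-$ gives $x^+=zx^-$ for some $z$, and then $y^+=zy^-$. Both factors are geometric sequences with ratio $z$.
\end{proof}

For real $t$, average over the cube roots of unity:
\[
 \Psi(t)=\frac13\sum_{\omega^3=1}[\psi(\omega t)]
 =\sum_{a\equiv b\ (\mathrm{mod}\ 3)}t^{a+b}\ket{\xi_a}\bra{\xi_b}\ \in K.
\]
The exponents that occur are $0,2,3,4,5,6,8$. Let $\mathcal V$ be the real span of the operators $\Psi(t)$. Let $\mathcal P$ be the space of real polynomials of degree at most eight with no $t$ term and no $t^7$ term. For each linear functional $\ell$ on $\mathcal V$, the polynomial $\ell(\Psi(t))$ belongs to $\mathcal P$.

\begin{lemma}[Linear witnesses from polynomials]\label{lem:functional}
If $P\in\mathcal P$ is nonnegative on $\bbR$, there is a linear functional $\ell_P$ on $\mathcal V$ that is nonnegative on $K\cap\mathcal V$ and satisfies $\ell_P(\Psi(t))=P(t)$.
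\end{lemma}
\begin{proof}
Write $P=\sum_jP_jt^j$. For a Hermitian operator $X=\sum_{a,b}X_{ab}\ket{\xi_a}\bra{\xi_b}$, put
\[
 \ell_P(X)=\sum_{a=0}^4P_{2a}X_{aa}+P_3\operatorname{Re}X_{30}+P_5\operatorname{Re}X_{41}.
\]
Then $\ell_P(\Psi(t))=P(t)$ and $\ell_P([\xi_4])=P_8\ge0$. For real $t$ and $\theta$,
\[
 \ell_P\bigl([\psi(te^{i\theta})]\bigr)
 =\frac{1+\cos3\theta}{2}\,P(t)+\frac{1-\cos3\theta}{2}\,P(-t)\ \ge0.
\]
An element of $K\cap\mathcal V$ has range in $\mathcal L$. It is therefore a sum of terms $[\phi]$ with $\phi$ a product vector in $\mathcal L$, and Lemma~\ref{lem:hankel} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:bipartite}
In $3\otimes3$ and in $2\otimes4$, the separable cone has the re-entrant curve
\[
 \gamma(s)=\Psi(1)+\Psi(2)+\Psi(s-2),\qquad V=\Psi(0),\qquad\delta=\tfrac12.
\]
\end{proposition}
\begin{proof}
Condition~\eqref{R1} is immediate. Fix $|s|\le1/2$. The numbers $(t_1,t_2,t_3)=(1,2,s-2)$ are distinct and nonzero. Put
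\[
 q(t)=\prod_{i}(t-t_i),\qquad
 \alpha=\sum_it_i=1+s,\qquad
 \beta=\sum_i\frac1{t_i}=\frac{4-3s}{4-2s}.
\]
Then $\alpha,\beta>0$ and
\begin{equation}\label{eq:ab}
 \alpha\beta-1=\frac{3s(1-s)}{4-2s}.
\end{equation}
In the polynomial $q(t)^2(Q_0+Q_1t+Q_2t^2)$, the coefficient of $t^7$ is $Q_1-2\alpha Q_2$, and that of $t$ is $q(0)^2(Q_1-2\beta Q_0)$. Hence the elements of $\mathcal P$ divisible by $q^2$ are exactly the real multiples of
\[
 P^{(s)}(t)=q(t)^2\bigl(\alpha+2\alpha\beta t+\beta t^2\bigr).
\]
The quadratic factor has discriminant $4\alpha\beta(\alpha\beta-1)$. By~\eqref{eq:ab}, this has the sign of $s$.

If $s<0$, then $P^{(s)}\ge0$ on $\bbR$ and $P^{(s)}(0)>0$. For $h>0$, the functional of Lemma~\ref{lem:functional} takes the value $-hP^{(s)}(0)<0$ at $\gamma(s)-hV$. This proves~\eqref{R2}.

If $s>0$, then $P^{(s)}$ takes both signs. We claim that $\gamma(s)$ is an interior point of the cone $K\cap\mathcal V$ in $\mathcal V$. Otherwise some nonzero functional $\ell$ on $\mathcal V$ is nonnegative on this cone and vanishes at $\gamma(s)$. Then $\ell(\Psi(t))$ is a nonzero, nonnegative element of $\mathcal P$ that vanishes at $t_1,t_2,t_3$. These zeros are at least double, so the polynomial is a nonzero multiple of $P^{(s)}$, a contradiction. Since $V\in\mathcal V$, the claim gives~\eqref{R3}.
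\end{proof}

\subsection{Three qubits}

Write $\mathsf X,\mathsf Y,\mathsf Z$ for the Pauli matrices, and omit tensor signs in Pauli words. Define
\[
 \Theta(x,y)=I+y\,\mathsf{XXX}+(x-y)(\mathsf{XYY}+\mathsf{YXY}+\mathsf{YYX}).
\]
We use Banach's theorem~\cite{Ban38}: for a symmetric trilinear form $\tau$ on a Euclidean space, the maximum of $|\tau(v_1,v_2,v_3)|$ over unit vectors equals the maximum of $|\tau(v,v,v)|$ over unit vectors.

\begin{proposition}\label{prop:qubits}
In $2\otimes2\otimes2$, the separable cone has the re-entrant curve
\[
 \gamma(s)=\Theta(c,c^3)\ \text{ with }c=\tfrac12-s,\qquad V=I,\qquad\delta=\tfrac14.
\]
\end{proposition}
\begin{proof}
For $|u|\le1$, the operator $(I+u\mathsf X+\sqrt{1-u^2}\,\mathsf Y)^{\otimes3}$ lies in $K$. Average it over conjugation by the group of local unitaries generated by $\mathsf{ZZ}I$, $I\mathsf{ZZ}$ and $\mathsf{XXX}$. The words that survive are those commuting with all three generators. These are the identity, $\mathsf{XXX}$, and the three permutations of $\mathsf{XYY}$. The average is $\Theta(u,u^3)$. Consequently
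\[
 \Theta(x,y)\in K\qquad\text{for all }(x,y)\in\mathcal C:=\conv\{(u,u^3):|u|\le1\},
\]
which gives~\eqref{R1}. The other two conditions follow from the identity
\begin{equation}\label{eq:cubic}
 u^3-3c^2u+2c^3=(u-c)^2(u+2c).
\end{equation}

Let $s>0$, so $1/4\le c<1/2$. A line supporting $\mathcal C$ at $(c,c^3)$ would have to be tangent to the cubic there. By~\eqref{eq:cubic}, the cubic crosses this tangent at $u=-2c\in(-1,1)$. So $(c,c^3)$ is interior to $\mathcal C$. For small $h>0$ we obtain
\[
 \gamma(s)-hI=(1-h)\,\Theta\Bigl(\frac c{1-h},\frac{c^3}{1-h}\Bigr)\in K,
\]
which is~\eqref{R3}.

Let $s<0$, so $c>1/2$, and put
\[
 W=2c^3I+(1-3c^2)\,\mathsf{XXX}-c^2(\mathsf{XYY}+\mathsf{YXY}+\mathsf{YYX}).
\]
The mean of $W$ in a product state is $2c^3+\tau(v_1,v_2,v_3)$. Here $v_j\in\bbR^2$ consists of the $\mathsf X$ and $\mathsf Y$ components of the $j$th Bloch vector, so $|v_j|\le1$, and $\tau$ is a symmetric trilinear form. For a unit vector $v$ with first coordinate $u$, we have $\tau(v,v,v)=u^3-3c^2u$. This is an odd function of $u$, and by~\eqref{eq:cubic} it is at least $-2c^3$ on $[-1,1]$. Banach's theorem gives $|\tau(v_1,v_2,v_3)|\le2c^3$. Thus $\Tr(WX)\ge0$ for all $X\in K$.

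On the other hand, $\Tr(W\Theta(x,y))=8(y-3c^2x+2c^3)$. Hence $\Tr(W(\gamma(s)-hI))=-16c^3h<0$ for $h>0$, which proves~\eqref{R2}.
\end{proof}

\subsection{Genuine multipartite entanglement and Schmidt number}

One construction handles both remaining sets. We choose five mutually orthogonal vectors $\Phi,u_1,u_1',u_2,u_2'$ as follows.
\begin{itemize}
\item For $\Bisep$ with $p\ge3$, let $\Phi=\ket{0\cdots0}+\ket{1\cdots1}$. Let $u_j$ be the basis string with a $1$ in position $j$ and $0$ elsewhere, and let $u_j'$ be the complementary binary string.
\item For $\SN_r$ with $2\le r<\min\{m,n\}$, let $\Phi=\sum_{i=0}^r\ket{ii}$, $u_j=\ket{0j}$ and $u_j'=\ket{j0}$.
\end{itemize}
Define
\[
 \Lambda(x,y)=[\Phi]+[u_1']+[u_2']+x[u_1]+y[u_2].
\]
For biseparability, the next lemma is a case of the criteria in~\cite{GS10,HHBE12}. We give a proof that covers both sets.

\begin{lemma}[A parabolic section]\label{lem:parabola}
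In both cases, $\Lambda(x,y)\in K$ if and only if $x,y\ge0$ and $\sqrt x+\sqrt y\ge1$.
\end{lemma}
\begin{proof}
Suppose that $\phi=a\Phi+\sum_{j=1}^2(b_ju_j+b_j'u_j')$ belongs to $\mathcal Z$. We claim that
\begin{equation}\label{eq:pure}
 |a|^2\le|b_1b_1'|+|b_2b_2'|.
\end{equation}
If $\phi$ is product across a bipartition, let $w,w'$ be the indicator strings of its two parts. Then $a^2=\phi_{0\cdots0}\,\phi_{1\cdots1}=\phi_w\phi_{w'}$, which is $b_1b_1'$, $b_2b_2'$ or zero. In the Schmidt-rank case, the $(r+1)\times(r+1)$ coefficient matrix of $\phi$ is singular, and its determinant is $a^{r-1}(a^2-b_1b_1'-b_2b_2')$. So~\eqref{eq:pure} holds in both cases.

If $\Lambda(x,y)\in K$, every vector in a decomposition has the above form. Summed over the decomposition, $|a|^2$, $|b_1'|^2$ and $|b_2'|^2$ each give $1$, while $|b_1|^2$ and $|b_2|^2$ give $x$ and $y$. Summing~\eqref{eq:pure} and applying Cauchy--Schwarz yields $1\le\sqrt x+\sqrt y$.

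Conversely, $u_j$ and $u_j'$ are product vectors, and $\Phi+zu_j+z^{-1}u_j'\in\mathcal Z$ for every $z\ne0$. Indeed, in the first case party $j$ factors off, and in the second case the determinant vanishes. Averaging $\lambda[\Phi+zu_j+z^{-1}u_j']$ over the circle $|z|^2=\lambda$ gives
\[
 \lambda[\Phi]+\lambda^2[u_j]+[u_j']\in K
\]
for $\lambda>0$, and this also holds for $\lambda=0$. Adding two such operators shows that $\Lambda(\lambda^2,(1-\lambda)^2)\in K$ for $0\le\lambda\le1$. Take $\lambda=\min\{\sqrt x,1\}$ and add nonnegative multiples of $[u_1]$ and $[u_2]$.
\end{proof}

\begin{corollary}\label{cor:curves}
For every set $S$ in Theorem~A, the cone $K$ has a re-entrant curve.
\end{corollary}
\begin{proof}
In cases (ii) and (iii), take $\gamma(s)=\Lambda((1+s)^2,s^2)$, $V=[u_1]$ and $\delta=1/2$. Along this curve $\sqrt x+\sqrt y=1+s+|s|$, which equals $1$ for $s\le0$ and exceeds $1$ for $s>0$. Lemma~\ref{lem:parabola} gives \eqref{R1}--\eqref{R3}.

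In case (i), one of $3\otimes3$, $2\otimes4$ and $2\otimes2\otimes2$ embeds in the system by local isometries, with any further parties placed in fixed pure states. An embedded operator is separable exactly when the original one is, because the product vectors in the embedded subspace are the images of product vectors. So the curves of Propositions~\ref{prop:bipartite} and~\ref{prop:qubits} remain re-entrant.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Discard the witnesses that vanish identically on the common convex domain, since they detect nothing. Adjoin the witnesses $e_j(\rho)$ for $1\le j\le D$. In case (i), also adjoin $e_j(\rho^\Gamma)$ for every partial transposition $\Gamma$. The added functions are positive at $I/D$, so none is identically zero.

By Corollary~\ref{cor:curves} and Theorem~\ref{thm:local}, the open set of points outside $S$ at which all these functions are positive is nonempty. By~\eqref{eq:ej}, it consists of positive definite states, and in case (i) their partial transposes are positive definite too.
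\end{proof}

\section{Determinantal witnesses and the sharp counts}\label{sec:small}

In this section $\mathcal H=\bbC^2\otimes\bbC^n$ with $n\in\{2,3\}$. Write $X_B$ for the partial trace of $X$ over the first factor, and put
\[
 R(X)=I\otimes X_B-X=(\mathsf Y\otimes I)\,X^\Gamma\,(\mathsf Y\otimes I),
\]
where $\Gamma$ transposes the first factor. The map $R$ is a trace-preserving linear involution. It commutes with every local filter $X\mapsto(I\otimes B)X(I\otimes B)^\dagger$. In these two systems, a state $\rho$ is separable if and only if $R(\rho)\succeq0$~\cite{Peres96,HHH96}.

\subsection{Three witnesses suffice}

The two-qubit part of the next proposition, and its proof by filtering, appear in~\cite{ADH08}.

\begin{proposition}\label{prop:three}
For $n=2$, the witness $\det R(\rho)$ is complete. For $n=3$, the witnesses
\[
 f_1(\rho)=\det R(\rho),\qquad
 f_2(\rho)=\Tr\bigl(\rho\,\adj R(\rho)\bigr),\qquad
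 f_3(\rho)=e_4(R(\rho)),
\]
of degrees at most $6$, $6$ and $4$, form a complete family.
\end{proposition}
\begin{proof}
All these functions are nonnegative when $\rho$ and $R(\rho)$ are positive semidefinite, so they are witnesses. Let $\rho$ be entangled. Then $\rank\rho_B\ge2$.

Assume first that $\rho_B$ is invertible. Let $\mu_1\ge\cdots\ge\mu_{2n}\ge0$ be the eigenvalues of
\[
 \tilde\rho=(I\otimes\rho_B^{-1/2})\,\rho\,(I\otimes\rho_B^{-1/2}).
\]
They sum to $n$. The same congruence takes $R(\rho)$ to $I-\tilde\rho$, so $\mu_1>1$. Moreover,
\begin{equation}\label{eq:pencil}
 \det\bigl(R(\rho)+t\rho\bigr)=(\det\rho_B)^2\prod_i(1-\mu_i+t\mu_i).
\end{equation}
If $\mu_2<1$, then $\det R(\rho)<0$. This is always the case for $n=2$.

Now let $n=3$ and $\mu_2\ge1$, so that $w:=\sum_{i\ge3}\mu_i<1$. Differentiating~\eqref{eq:pencil} at $t=0$ gives
\[
 f_2(\rho)=(\det\rho_B)^2\sum_i\mu_i\prod_{j\ne i}(1-\mu_j).
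\]
If $\mu_2=1$, only the term $i=2$ remains, and it is negative. If $\mu_2>1$, then $\prod_j(1-\mu_j)>0$ and $0<\mu_1-1<1-w$. In that case
\[
 \sum_i\frac{\mu_i}{1-\mu_i}<-\frac1{1-w}+\frac w{1-w}<0,
\]
so again $f_2(\rho)<0$.

It remains to treat $n=3$ with $\rank\rho_B=2$. Then $\rho$ is an embedded entangled two-qubit state $\rho'$, and $R(\rho)=R(\rho')\oplus0$. Hence $f_3(\rho)=\det R(\rho')<0$.
\end{proof}

\subsection{Vanishing at an unused level}

For the matching lower bound, we show that a complete pair of witnesses would vanish on every state that leaves one qutrit level unused.

\begin{lemma}[Corners need two inequalities]\label{lem:corner}
No real-analytic function $G(s,t)$ near the origin is nonnegative exactly on the quadrant $s,t\ge0$.
\end{lemma}
\begin{proof}
Such a $G$ is nonzero, so $G=t^b(u(s)+t\,v(s,t))$ with $u(s)\ne0$ for all small $s\ne0$. For small $s>0$, the function changes sign at $t=0$, so $b$ is odd. It then changes sign at $t=0$ for small $s<0$ as well, and so it is positive somewhere outside the quadrant.
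\end{proof}

\begin{proposition}\label{prop:nottwo}
In $2\otimes3$, no family of at most two analytic witnesses is complete.
\end{proposition}
\begin{proof}
Suppose that $\{f,g\}$ is complete, where $f=g$ is allowed. Consider the open set
\[
 \mathcal U=\{M\in\bbC^{6\times4}:\ \rank M=4,\ R(MM^\dagger)\succ0\}.
\]
To see that it is nonempty, let $\Pi$ be the projector onto the orthonormal vectors $(\sqrt2\ket{00}+\ket{11})/\sqrt3$ and $(\ket{01}+\sqrt2\ket{12})/\sqrt3$. Then $\Pi_B=\frac23I$. So the rank-four projector $I-\Pi$ satisfies $R(I-\Pi)=\frac13I+\Pi\succ0$.

For $M\in\mathcal U$, let $\rho_M=R(MM^\dagger)/\Tr(MM^\dagger)$, and let $v,w$ be an orthonormal basis of $\ker M^\dagger$. For small $(s,t)$, normalizing $R(MM^\dagger+s[v]+t[w])$ gives a state, which is separable exactly when $s,t\ge0$. If $f(\rho_M)>0$, then $g$ alone would define this quadrant near the origin, contrary to Lemma~\ref{lem:corner}. Thus $f(\rho_M)=0$, and by symmetry $g(\rho_M)=0$.

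Let $B_\lambda=I\otimes\diag(1,1,\lambda)$. Since $R$ commutes with local filters, $B_\lambda M\in\mathcal U$ for all $M\in\mathcal U$ and $\lambda>0$. Let $M'$ be the $4\times4$ matrix formed by the rows of $M$ that $B_0$ retains, and assume that $M'$ is invertible. Letting $\lambda\downarrow0$ shows that $f$ and $g$ vanish at the embedded two-qubit state
\[
 R(M'M'^\dagger)/\Tr(M'M'^\dagger).
\]
As $M$ varies, $M'$ covers a nonempty open set of invertible matrices. On invertible matrices the map $M'\mapsto M'M'^\dagger$ is a submersion into the Hermitian matrices. So these states fill a nonempty open subset of the two-qubit state space. By the identity theorem, $f$ and $g$ vanish on all embedded two-qubit states. This includes a Bell state, which contradicts completeness.
\end{proof}

\subsection{The degree bound}

\begin{proposition}\label{prop:degree}
For $n\in\{2,3\}$, every finite complete family of polynomial witnesses has a member of degree at least $2n$.
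\end{proposition}
\begin{proof}
Let $f_1,\ldots,f_N$ be the nonzero members, of degrees $k_i$. Homogenize them by setting
\[
 H_i(X)=(\Tr X)^{k_i}f_i\bigl(R(X)/\Tr X\bigr).
\]
The set of $M\in\bbC^{2n\times(2n-1)}$ with $R(MM^\dagger)\succ0$ is open. It is nonempty, because a unit vector $\phi$ of Schmidt rank two satisfies $R(I-[\phi])=I-I\otimes[\phi]_B+[\phi]\succ0$.

For such an $M$, the normalization of $R(MM^\dagger)$ is separable. It is also a limit of entangled states, obtained by subtracting from $MM^\dagger$ a small multiple of $[v]$ with $0\ne v\in\ker M^\dagger$. Some $f_i$ must therefore vanish at it. So $\prod_iH_i(MM^\dagger)$, a polynomial in the real and imaginary parts of $M$, vanishes on an open set. One of its factors is then identically zero. The corresponding $H_i$ vanishes on every singular positive semidefinite matrix.

Choose $X$ with $H_i(X)\ne0$, and restrict $H_i$ to the matrices $\diag(x_1,\ldots,x_{2n})$ in an eigenbasis of $X$. The restriction is nonzero and vanishes on every facet of the nonnegative orthant. It is thus divisible by $x_1\cdots x_{2n}$, and $k_i\ge2n$.
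\end{proof}

Propositions~\ref{prop:three}, \ref{prop:nottwo} and~\ref{prop:degree}, together with Proposition~\ref{prop:poly}, prove Theorem~B.

\section{Sharp copy bounds for approximate detection}\label{sec:approx}

We use three standard facts from~\cite[Sections 2.6 and 2.7]{BCR98}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A positive semialgebraic function $\theta$ on $(0,\delta]$ satisfies $\theta(s)\ge s^a$ for some integer $a\ge1$ and all small $s>0$.
\item\label{F2} If $\varphi,\chi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\chi$ vanishes wherever $\varphi$ does, then $|\varphi|\ge c_0|\chi|^b$ for some $c_0>0$ and integer $b\ge1$. This is \L ojasiewicz's inequality.
\item\label{F3} A closed semialgebraic set is a finite union of basic closed semialgebraic sets.
\end{enumerate}

\subsection{The lower bound}

The proof of Theorem~\ref{thm:local} compared signs at four points $(\pm s,\pm h)$. We now bound the set of scales at which that comparison can fail. The \emph{amoeba} of a nonzero polynomial $g(s,h)$ is
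\[
 \mathcal A(g)=\{(\log|s|,\log|h|):\ s,h\in\bbC\setminus\{0\},\ g(s,h)=0\}.
\]

\begin{proposition}[Area of an amoeba~\cite{PR04}]\label{prop:amoeba}
The area of $\mathcal A(g)$ is at most $\pi^2$ times the area of the Newton polygon of $g$. In particular, it is at most $\pi^2(\deg g)^2/2$.
\end{proposition}

The next lemma is a parity form of the fact that zero counts are constant on each component of the complement of an amoeba~\cite{FPT00}.

\begin{lemma}[Four signs]\label{lem:four}
Let $g$ be a nonzero real polynomial, and let $s,h>0$ satisfy $(\log s,\log h)\notin\mathcal A(g)$. Then
\[
 g(s,h)\,g(s,-h)\,g(-s,h)\,g(-s,-h)>0.
\]
\end{lemma}
\begin{proof}
The polynomial $g(z,w)$ has no zero with $|z|=s$ and $|w|=h$. By the argument principle, the number $\nu$ of zeros of $g(z,\cdot)$ in the disc $|w|<h$, counted with multiplicity, is the same for all $z$ on the circle $|z|=s$. For $z=\pm s$, the nonreal zeros come in conjugate pairs. Hence $g(z,h)g(z,-h)$ has sign $(-1)^\nu$ for both choices of $z$.
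\end{proof}

\begin{theorem}[Distance of an undetected state]\label{thm:lower}
Suppose that $K$ has a re-entrant curve. There is a constant $C$, depending only on $S$, with the following property. For any witnesses on $k_1,\ldots,k_N$ copies, with $N\ge1$, some state $\rho$ detected by none of them satisfies
\[
 \dist(\rho,S)\ge e^{-C\kappa},\qquad\kappa=(k_1^2+\cdots+k_N^2)^{1/2}.
\]
\end{theorem}
\begin{proof}
We first fix constants that depend only on the curve. Shrink $\delta$ so that $\delta<1$ and $\Tr(\gamma(s)+hV)>0$ for $|s|,|h|\le\delta$. Put
\[
 \rho(s,h)=\frac{\gamma(s)+hV}{\Tr(\gamma(s)+hV)}.
\]
By~\eqref{R3}, the semialgebraic function $\max\{h\in[0,1]:\gamma(s)-hV\in K\}$ is positive for $0<s\le\delta$. By~\ref{F1} and~\eqref{R1}, after shrinking $\delta$ again, there is an integer $a\ge1$ such that
\begin{equation}\label{eq:three}
 \rho(s,h),\ \rho(-s,h),\ \rho(s,-h)\in S
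 \qquad(0<s\le\delta,\ 0<h\le s^a).
\end{equation}
By~\eqref{R2}, the function $\dist(\rho(-s,-h),S)$ on $[0,\delta]^2$ vanishes only where $sh=0$. So~\ref{F2} gives
\begin{equation}\label{eq:fourth}
 \dist(\rho(-s,-h),S)\ge c_0(sh)^b\qquad(0\le s,h\le\delta).
\end{equation}

Now adjoin $e_1,\ldots,e_D$ to the given witnesses. Since $\kappa\ge1$, this multiplies $\kappa$ by at most a constant, and we keep the notation $f_i$, $k_i$, $\kappa$ for the enlarged family. The functions
\[
 g_i(s,h)=\bigl(\Tr(\gamma(s)+hV)\bigr)^{k_i}f_i(\rho(s,h))
\]
are real polynomials of degree at most $d_0k_i$, where $d_0=\max\{1,\deg\gamma\}$. By Proposition~\ref{prop:amoeba}, the amoebas of the nonzero $g_i$ cover an area of at most $\pi^2d_0^2\kappa^2/2$.

Let $L=3d_0\kappa+\log(1/\delta)$. The square
\[
 -2L\le\log s\le-L,\qquad-(2a+1)L\le\log h\le-2aL
\]
has area $L^2>\pi^2d_0^2\kappa^2/2$. It therefore contains a point outside all these amoebas. At this point $s\le\delta$ and $h\le s^a$. By~\eqref{eq:three}, each $g_i$ is nonnegative at $(s,h)$, $(-s,h)$ and $(s,-h)$. Lemma~\ref{lem:four} then gives $g_i(-s,-h)>0$, unless $g_i$ is the zero polynomial.

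Thus every $f_i$ is nonnegative at $\rho(-s,-h)$. By~\eqref{eq:ej} this operator is a state, and no witness detects it. By~\eqref{eq:fourth}, its distance from $S$ is at least $c_0e^{-b(2a+3)L}$. This is at least $e^{-C\kappa}$ for a suitable $C$.
\end{proof}

\subsection{A matching witness}

\begin{proposition}\label{prop:upper}
For $0<\varepsilon\le1/2$, there is an $\varepsilon$-complete, local-unitary invariant polynomial witness for $S$ of degree $O(\log(1/\varepsilon))$. The implied constant depends only on $S$.
\end{proposition}
\begin{proof}
By~\ref{F3}, there are polynomials $p_{ij}$ on $\Herm_1$ with
\[
 S=\bigcup_{i=1}^J\bigcap_{j=1}^J\{p_{ij}\ge0\},
\]
where we repeat terms to make the two index ranges equal. Scale so that $|p_{ij}|\le1$ on $\cD$. The function $\mu=\max_i\min_jp_{ij}$ is negative exactly off $S$. Apply~\ref{F2} on $\cD$ to $\max\{0,-\mu\}$ and $\dist(\cdot,S)$. This gives a positive integer $L=O(\log(1/\varepsilon))$ such that $\mu(\rho)\le-2^{1-L}$ for every state with $\dist(\rho,S)\ge\varepsilon$.

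Following~\cite{New64,BRS95}, fix an integer $q$ with $J\,9^{-q}<1/2$ and define
\[
 Q(y)=\prod_{l=0}^L(y+2^{-l}),\qquad
 \chi(y)=\frac{Q(y)^{2q}}{Q(y)^{2q}+Q(-y)^{2q}}.
\]
All roots of $Q$ are negative. So the denominator is positive on $\bbR$, and $0\le\chi\le1$. For $2^{-L}\le y\le2$, each ratio $|y-2^{-l}|/(y+2^{-l})$ is at most $1$, and one with $2^{-l}\le y\le2^{1-l}$ is at most $1/3$. Hence $|Q(-y)|\le Q(y)/3$, and
\[
 \chi(y)\ge1-9^{-q},\qquad\chi(-y)\le9^{-q}\qquad(2^{-L}\le y\le2).
\]
Consider
\[
 F(\rho)=\sum_{i=1}^J\prod_{j=1}^J\chi\bigl(p_{ij}(\rho)+2^{-L}\bigr)-\frac12.
\]
On $S$, one of the products is at least $1-J\,9^{-q}$, so $F>0$. At a state with $\dist(\rho,S)\ge\varepsilon$, each product has a factor at most $9^{-q}$, so $F<0$.

Multiplying $F$ by its $J^2$ positive denominators gives a polynomial with the same signs and of degree at most $2q(L+1)\sum_{i,j}\deg p_{ij}$. Both $S$ and the distance to $S$ are invariant under local unitaries. Averaging the polynomial over that group therefore preserves both sign conditions, and it does not increase the degree.
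\end{proof}

\begin{proof}[Proof of Theorem~C]
By Corollary~\ref{cor:curves} and Theorem~\ref{thm:lower}, an $\varepsilon$-complete family satisfies $e^{-C\kappa}<\varepsilon$. This is the lower bound. Propositions~\ref{prop:upper} and~\ref{prop:poly} give the upper bound.
\end{proof}

\section{Consequences for separability criteria}\label{sec:consequences}

Chen and \DJ okovi\'c also stated a stronger form of their conjecture. It asserts that the separable cone is cut out by finitely many inequalities that are homogeneous, polynomial and local-unitary invariant.

\begin{corollary}[The two problems]
Each of the two Chen--\DJ okovi\'c conjectures holds if and only if the system is $2\otimes2$ or $2\otimes3$. A single complete multi-copy witness for $\Sep$ exists if and only if the system is $2\otimes2$.
\end{corollary}
\begin{proof}
In the two small systems, the invariant inequalities $e_j(X)\ge0$ and $e_j(R(X))\ge0$ describe the separable cone; these cases were noted in~\cite{CD13}. In every other system, Theorem~A refutes the weaker conjecture and hence the stronger one. The last statement combines Theorems~A and~B.
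\end{proof}

\begin{corollary}[Matrix criteria]
Let $S$ be as in Theorem~A. Let $M_1,\ldots,M_N$ be real-analytic maps from a neighborhood of $\cD$ to Hermitian matrices of any sizes, with $M_i\succeq0$ on $S$. Then all the inequalities $M_i(\rho)\succeq0$ hold on a nonempty open set of states outside $S$.
\end{corollary}
\begin{proof}
Apply Theorem~A to the witnesses $e_j(M_i(\rho))$, and use~\eqref{eq:ej}.
\end{proof}

This covers positive-map tests, inequalities between moments of partial transposes~\cite{Neven21}, and each finite truncation of the tensor-power inequalities of~\cite{FBRHF26}. It also covers trace-norm tests $\|B(\rho)\|_1\le1$ with $B$ linear, such as realignment (see~\cite{GT09}). Indeed, if $B$ has size $a\times b$ with $a\le b$, then $\|B\|_1$ is the sum of the $a$ largest eigenvalues of $\bigl(\begin{smallmatrix}0&B\\B^\dagger&0\end{smallmatrix}\bigr)$. This sum is the largest eigenvalue of the derivation induced on the $a$th exterior power, so the test is a linear matrix inequality.

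\section{Discussion}

Theorem~C is sharp in $\varepsilon$ when the system and the number of witnesses are fixed. Its constants come from general semialgebraic arguments. We have not determined how they grow with the local dimensions, nor the best tradeoff when the number of witnesses grows with $1/\varepsilon$.

The undetected states in Theorem~A have full rank, but each of our curves leaves the boundary of its section at a rank-deficient state. Theorem~\ref{thm:local} needs analyticity near that state. It therefore does not cover criteria, such as entropic ones, that are analytic only at full-rank states. A re-entrant curve with $\gamma(0)\succ0$ would extend the result to them.

Finally, the obstruction comes from requiring each negative mean to certify entanglement by itself. By~\ref{F3}, the joint signs of finitely many multi-copy means do decide separability. Finding such a description explicitly in $2\otimes4$, $3\otimes3$ or $2\otimes2\otimes2$ remains open. Theorem~A shows that it must involve a case distinction.

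\section*{AI methodologies}
The results and the text of this paper were produced by an AI model. The proofs use no numerical computation and have not been formally verified.

\end{document}
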